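# Transient Time Distribution of the Memoryless Deterministic Tourist Walk: Factorial Tail and Departure from the Random Link Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Take a Poisson set of points in $d$-dimensional Euclidean space and a walker that always moves to the nearest other point. After a transient of $t$ steps, it is trapped by a pair of mutual nearest neighbors. Terçariol and Martinez conjectured a closed form for the distribution $S_d(t)$, which implies $[t!\,S_d(t)]^{1/t}\to1$ as $t\to\infty$. We prove that this formula is false for $d=2$ and for all sufficiently large $d$, and we determine the correct tail in high dimensionality. When $t\to\infty$ and then $d\to\infty$, the upper and lower limits of $[t!\,S_d(t)]^{1/t}$ both tend to an explicit constant $\Lambda$, with $1.27<\Lambda<1.37$. The opposite order of limits gives the random link model and the value 1. We also prove a bound $S_d(t)\le C^{t+1}/(t+1)!$ in which $C$ does not depend on $d$.

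## I. Introduction

Deterministic walks in disordered media are easy to define and hard to solve, because each step reveals a part of the medium that constrains all later steps. In the tourist walk [1], the walker moves to the closest site outside a memory window of length $\mu$.

We treat the memoryless case $\mu=1$ in the thermodynamic limit. The sites form a homogeneous Poisson process in $\mathbb R^d$, with a starting site added at the origin, and each step goes to the nearest other site. The walk almost surely reaches a pair of mutual nearest neighbors [2]. We write $S_d(t)$ for the probability that this takes $t$ steps. The period is always 2, so $S_d$ determines the joint distribution of transient and period.

Terçariol and Martinez [3] solved the case $d=1$ and the random link model, which represents $d=\infty$. From these and the known value of $S_d(0)$ they inferred, with numerical support, that

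$$
S_d(t)\overset{?}{=}\frac{\Gamma(1+I_d^{-1})\,(t+I_d^{-1})}{\Gamma(t+2+I_d^{-1})},\qquad I_d=I_{1/4}\!\left(\tfrac12,\tfrac{d+1}2\right).\tag{1}
$$

Here $I_d$ is the fraction of a ball left uncovered by an equal ball centered on its surface. Kozakova, Meester and Nanda [4] proved that $S_d(t)\to(t+1)/(t+2)!$ as $d\to\infty$ at fixed $t$. At fixed $d$, they bounded the probability $p_n=\sum_{t\ge n-1}S_d(t)$ by

$$
\beta_d^{\,n}/n!\le p_n\le\tau_d^{\,n}/n!,\tag{2}
$$

where $\beta_d$ is the relative area of a $45^\circ$ cap and $\tau_d$ is the kissing number. The first is exponentially small in $d$ and the second exponentially large. Planar bounds appear in Ref. [5], and exponential tail bounds for a wider class of walks in Ref. [6]. We know of no improvement of Eq. 2 in general dimensionality.

Our objective is to test Eq. 1 and to close the gap in Eq. 2 for large $d$. Define

$$
\chi(\rho)=\frac{1-e^{-\rho}}{\rho},\qquad c(v)=\inf_{\rho>0}\Big[\frac\rho2+v\chi(\rho)\Big],\qquad \Lambda=\int_0^\infty e^{-c(v)}\,dv.\tag{3}
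$$

We prove three results.

*(i) Eq. 1 is false for $d=2$, already at $t=1$.*

*(ii) There is an absolute constant $C$ such that $p_n\le C^n/n!$ for all $d$ and $n$.*

*(iii) For every $\delta\in(0,1)$, every $d\ge d_0(\delta)$ and every $t\ge t_0(d,\delta)$,*

$$
\frac{(\Lambda-\delta)^t}{t!}\le S_d(t)\le\frac{(\Lambda+\delta)^t}{t!}.\tag{4}
$$

Since $\Lambda>1.27$, Eq. 1 is too small by an exponentially growing factor in every sufficiently high dimensionality.

The strategy is to view a long trajectory as a self-avoiding polymer with an attraction of Widom–Rowlinson type [7]. Its long steps collapse into a globule, where they share the empty space they require. The calculation is in the spirit of the Lebowitz–Penrose limit [8] and of the second virial description of high-dimensional hard spheres [9]. We also adapt the Fourier bound for distance-avoiding sets [10], the nibble method as used for sphere packings [11], and the concatenation of cone-confined walks [12].

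The article is organized as follows. Sec. II gives the integral representation and bounds $\Lambda$. Results (i) and (ii) are proved in Sec. III, and result (iii) in Sec. IV. Sec. V lists what remains open. Appendix A collects estimates on averages over balls, and Appendix B completes a geometric construction.

## II. Chains of Nearest Neighbors

We normalize Lebesgue measure so that a ball of radius $r$ has volume $r^d$, and take unit intensity. Volumes $|\cdot|$, the scalar product $\langle\cdot,\cdot\rangle$ and the $L^2$ norm $\|\cdot\|$ refer to this measure. The operator $b_w$ averages a function over balls of volume $w$, with $b=b_1$, and $\sigma$ averages over unit spheres. Their properties A1–A5 are in Appendix A.

Given $v_1\ge\dots\ge v_n>0$, put $r_i=v_i^{1/d}$, $x_1=0$ and $x_{i+1}=x_i+r_iu_i$, with independent uniform unit vectors $u_i$. Let $B_i$ be the open ball of center $x_i$ and radius $r_i$, and let $V=|B_1\cup\dots\cup B_n|$. The chain is *admissible* if $x_j\notin B_i$ whenever $j>i$. The Mecke formula gives, as in Eq. 5 of Ref. [4],

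$$
p_n=\int_{v_1>\dots>v_n}Z(v)\,dv,\qquad Z(v)=E\big[1_{\rm adm}\,e^{-V}\big].\tag{5}
$$

The same formula gives $S_d(n-1)$ if the ball of center $x_{n+1}$ and radius $r_n$ is added to the union. Hence

$$
\int_{v_1>\dots>v_n}e^{-v_n}Z(v)\,dv\le S_d(n-1)\le p_n.\tag{6}
$$

In an admissible chain, the centers of two balls containing a point subtend more than $60^\circ$ at that point. No point therefore lies in more than $3^d$ balls, and $V\ge3^{-d}\sum v_i$ [4].

Heuristically, if $n$ balls of volume $v$ are spread over a region of volume $nv/\rho$, admissibility has probability $e^{-n\rho/2}$ and $V=nv\chi(\rho)$. The best choice of $\rho$ gives the cost $c(v)$ per step.

To bound $\Lambda$, note that $c(v)\le\min(v,\sqrt{2v})$, and that $\chi\ge1-\rho/2$ gives $c(v)=v$ for $v\le1$. Jensen's inequality gives $\chi^2\ge e^{-\rho}$, that is, $\rho\ge1/\chi-\chi$. Thus $c(v)\ge\sqrt{2v-1}$ for $v\ge1$. Integrating,

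$$
1.27<1+2e^{-2}\le\Lambda\le1+e^{-1}<1.37.
$$

## III. Transient Time Distribution in Finite Dimensionality

### A. Two-Dimensional Systems

Let $d=2$ and $I=I_2=1/3+\sqrt3/(2\pi)$. Eq. 1 predicts $S_2(1)=I/(1+2I)$. All decimals below are roundings of closed forms.

Put $w=v_2/v_1=r^2$ and $\phi(w)=|B_2\setminus B_1|/v_1$. The probability of admissibility is $\phi'(w)=\frac12+\frac1\pi\arcsin\frac r2$, and $\phi(1)=I$. Let $B'$ be the ball of center $x_3$ and radius $r_2$, and let $\omega=|(B_1\cap B')\setminus B_2|/v_2$. Integrating over $v_1$,

$$
S_2(1)=\int_0^1E\big[1_{\rm adm}(1+\phi+wI-w\omega)^{-2}\big]dw.
$$

We bound $x^{-2}$ below by its tangent at $x=1+2\phi$. With $D=E[1_{\rm adm}\omega]$ and $G=\phi'\,(I-\phi/w)$, this gives

$$
S_2(1)-\frac I{1+2I}\ge4\int_0^1\frac{r^3\,(D-G)}{(1+2\phi)^3}\,dr.\tag{7}
$$

To compute $D$, take $r_2=1$ and polar coordinates $(\ell,\vartheta)$ about $x_2$, with $x_3$ at $\vartheta=0$. The set $B'\setminus B_2$ is given by $1\le\ell<2$ and $|\vartheta|<\beta=\arccos(\ell/2)$. Such a point lies in $B_1$, while $x_3$ does not, with probability $(|\vartheta|-\gamma)_+/2\pi$, where $\gamma=\arcsin(r\ell/2)-\arcsin(r/2)$. Therefore

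$$
2\pi^2D=\int_1^2\ell\,(\beta-\gamma)_+^2\,d\ell.
$$

Since $\gamma$ is convex in $r$, we have $\gamma\le r(\pi/3-\beta)$. Keeping only $\beta\ge\pi/6$, and writing $x=2\beta-\pi/3$ and $y=1-r$,

$$
2\pi^2D\ge\int_0^{\pi/3}\sin\!\big(x+\tfrac\pi3\big)\Big[x+\tfrac y2\big(\tfrac\pi3-x\big)\Big]^2dx=\Big(\frac{\pi^2}{18}+\frac\pi{\sqrt3}-2\Big)\Big(1+\frac{y^2}4\Big)+\Big(2-\frac\pi{\sqrt3}\Big)y.
$$

Thus $D\ge0.01834+0.00943y+0.00458y^2$.

The function $\phi/w$ is a power series in $r$ with nonnegative coefficients, so $(I-\phi/w)/(1-r)$ is convex in $r$. Its end values are $I-\frac12<0.1091$ and $2(\frac23-I)<0.1154$. Also $\phi'\le\frac23-\frac y6$. Hence

$$
G\le y\,(0.1154-0.0063y)\big(\tfrac23-\tfrac y6\big)\le0.07694y-0.02238y^2,
$$

$$
D-G\ge h:=0.0183-0.0676y+0.0269y^2.
$$

The function $h$ increases with $r$ and changes sign once. For $a=25/16$, the ratio $(1+aw)/(1+2\phi)$ also increases, because

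$$
a\,[1-2(w\phi'-\phi)]\ge a\,[1-2(\tfrac23-I)]>\tfrac43\ge2\phi'.
$$

To make Eq. 7 positive, it therefore suffices that $h$ have positive mean under the weight $r^3(1+ar^2)^{-3}$ on $[0,1]$. The integrals $J_k=\int_0^{5/4}x^k(1+x^2)^{-3}dx$ are

$$
J_3=\frac{625}{6724},\qquad J_4=\frac38\arctan\frac54-\frac{865}{3362},\qquad J_5=\frac12\ln\frac{41}{16}-\frac{25}{82}-J_3.
$$

They give $\overline r=4J_4/(5J_3)=0.6776\ldots$ and $\overline{r^2}=16J_5/(25J_3)=0.5003\ldots$. So $\overline y<0.323$, $\overline{y^2}>0.144$ and $\overline h>0.0003$. We conclude that

$$
S_2(1)>\frac{I_2}{1+2I_2},
$$

which is result (i).

### B. Arbitrary Dimensionality

#### 1. Cores and shells

Each new site lies on a sphere. We replace these spheres by disjoint sets of positive volume.

Fix $\kappa\in(0,1]$, and let $w_i$ be the largest integer power of $e^\kappa$ not exceeding $e^{-3\kappa}v_i$. The *core* $K_i$ is the ball of center $x_i$ and volume $w_i$. The *shell* $T_i$ is $K_i$ minus the concentric ball of volume $e^{-\kappa}w_i$. Put $U_i=K_1\cup\dots\cup K_i$ and $D_i=K_i\setminus U_{i-1}$. These sets are determined by the history $\mathcal F_i$ of $x_1,\dots,x_i$, and the $D_i$ are disjoint.

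A point $z=x_i+sr_iu_i\in T_i$, with $s>0$, is called a *shadow* of $x_{i+1}$. It has $s\ge e^{-5\kappa/d}$, so $|z-x_{i+1}|\le5r_i/d$. If $j<i$ and both $x_i$ and $x_{i+1}$ lie outside $B_j$, then

$$
|z-x_j|^2=(1-s)|x_i-x_j|^2+s|x_{i+1}-x_j|^2-s(1-s)r_i^2\ge s\,r_j^2.
$$

Hence $|z-x_j|^d\ge e^{-5\kappa/2}v_j>w_j$. Consequently, *if the chain is admissible up to $x_{i+1}$, every shadow of $x_{i+1}$ lies in $D_i$.*

#### 2. Steps of comparable length

Let $v_1,\dots,v_m\in[1,2]$. We show that, for an absolute constant $C$ and all $\rho>0$,

$$
P({\rm adm},\ V\le m/\rho)\le(C\rho^{-9/8})^m.\tag{8}
$$

The event is empty unless $\rho\le m$ and $\rho\le3^d$. By enlarging $C$, we may assume that $\rho$, and hence $d$, is large. Take $\kappa=1$, $w=e^{-9}$ and $\alpha=\rho^{-1/8}\in[3^{-d/8},\frac12]$. Define

$$
A_i=\{z\in D_i:\ b_w1_{U_{i-1}^c}(z)\le\alpha\},\qquad A=\bigcup_iA_i.
$$

The set $A$ is small. For $j\ge i$, the set $A_j$ lies outside $U_{i-1}$, so $\langle1_A,b_w1_A\rangle\le2\alpha|A|$. Also $\langle b_w1_A,1_{U_m}\rangle\ge|A|/2$, so $\|b_w1_A\|^2\ge|A|^2/(4V)$. Property A1 now gives $|A|\le16\alpha V$.

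For $i<m$, let $E_i$ be the event that the chain is admissible up to $x_{i+1}$ and $|D_i|+|D_{i+1}|\le\alpha w$. The ball of volume $w$ about a shadow of $x_{i+1}$ is contained in $K_{i+1}$, and $K_{i+1}\setminus U_{i-1}\subset D_i\cup D_{i+1}$. On $E_i$, all these shadows therefore lie in $A_i$. Thus

$$
P(E_i\mid\mathcal F_i)\le|A_i|/|T_i|\le C|A_i|.
$$

With $\beta=\rho^{9/8}$, successive conditioning yields

$$
E\prod_{i<m}\beta^{1_{E_i}}e^{-C\beta|A_i|}\le1.
$$

On the event in Eq. 8, we have $\beta|A|\le16m$, and all but $1+2V/(\alpha w)\le Cm\rho^{-7/8}$ indices satisfy $E_i$. Since $\rho^{-7/8}\ln\rho$ is bounded, Eq. 8 follows.

Now rescale and use $Z=\int_0^\infty e^{-u}P({\rm adm},V\le u)\,du$, together with $\Gamma(1+9m/8)\le(Cm)^{9m/8}$. This gives

$$
Z(v_1,\dots,v_m)\le(Cv^{-9/8})^m\qquad\text{if all }v_i\in[v,2v].\tag{9}
$$

#### 3. Steps of arbitrary length

Fix a large $M$. Let $v^{\rm mid}$ list the $v_i$ in $[1/M,M]$, and let class $l\ge1$ consist of those in $(2^{l-1}M,2^lM]$. Put $\lambda_l=(2^{l-1}M)^{-1/18}$ and $\lambda=\sum_l\lambda_l=O(M^{-1/18})\le\frac12$.

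The volumes covered by these subchains satisfy $V\ge(1-\lambda)V_{\rm mid}+\sum_l\lambda_lV_l$. Once the constraints between different subchains are dropped, the expectation factorizes. Multiplying a covered volume by $\lambda_l$ amounts to multiplying its $v_i$ by $\lambda_l$, so Eq. 9 gives

$$
Z(v)\le Z\big((1-\lambda)v^{\rm mid}\big)\prod_{v_i>M}Cv_i^{-17/16},\tag{10}
$$

with $C$ independent of $M$ and $d$. The first factor is at most one. By Eq. 5,

$$
n!\,p_n\le(M+16CM^{-1/16})^n,
$$

which is result (ii).

## IV. High Dimensionality Limit

Here $o(\cdot)$ refers to $d\to\infty$, uniformly in the number and lengths of the steps. Constants $C$ may depend on the fixed parameters, but not on $d$.

### A. Upper Bound

We first prove that, given $M$ and $\delta>0$, for all large $d$ and all $m$,

$$
Z(v_1,\dots,v_m)\le e^{2M+\delta m}\prod_ie^{-c(v_i)}\qquad\text{if all }v_i\in[1/M,M].\tag{11}
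$$

In this subsection, $E$ denotes expectation under $dQ=Z^{-1}1_{\rm adm}e^{-V}dP$. Let $g_i$ be the $Q$-conditional density of $u_i$ given $\mathcal F_i$, relative to the uniform law, and let $h_i=\int g_i\ln g_i\,du\ge0$. Then

$$
-\ln Z=H+EV,\qquad H=\sum_iEh_i.
$$

We may assume $H\le Mm$, since otherwise Eq. 11 is immediate.

#### 1. Smoothed densities

Fix a small $\kappa$ and a large $L$. Step $i$ is *tame* if $g_i(u_i)\le L$. It is *active* if $1<i<m$ and steps $i-1$ and $i$ are both tame. Since $g\ln g\ge-1$, the expected number of steps that are not tame is at most $(M+1)m/\ln L$.

Give the shadow of $x_{i+1}$ the radial law of a uniform point of $T_i$. Given $\mathcal F_i$, its density $\bar f_i$ equals $g_i/|T_i|$ on $T_i$ and is supported in $D_i$. Let $f_i\le\bar f_i$ be the part of this density on which step $i$ is active. Disjointness of the $D_i$ gives

$$
\sum_if_i\le C,\qquad\Big\|\sum_if_i\Big\|^2\le Cm.\tag{12}
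$$

Write $\omega_i=w_{i+1}$. These numbers take at most $C$ values. Define the following functions on $\mathbb R^d$:

$$
\xi_i=1_{\{i\text{ active}\}}1_{K_{i+1}},\qquad\pi_i=E[\xi_i\mid\mathcal F_i],\qquad s_i=\sum_{j\le i}\pi_j.
$$

Replacing $x_{i+1}$ by its shadow and using A3,

$$
\|\pi_i-\omega_ib_{\omega_i}f_i\|_1=o(1).\tag{13}
$$

Moreover, $\pi_i(z)$ is at most the integral of $f_i$ over the ball of volume $e^5M$ about $z$. Thus $s_i\le C$ by Eq. 12.

Next put

$$
W_i=e^{s_i}\prod_{j\le i}(1-\xi_j),\qquad\mathcal M_i=\sum_{j\le i}W_{j-1}e^{\pi_j}(\pi_j-\xi_j).
$$

At each point, $\mathcal M_i$ is a martingale. We have $W_i\le C$, and $(1-x)e^x\le1$ gives $W_i\le1+\mathcal M_i$. For an averaging operator $\mathcal G$, orthogonality of increments yields

$$
E\|\mathcal G\mathcal M_m\|^2\le C\sum_jE\|\mathcal G1_{K_j}\|^2.\tag{14}
$$

The right side is $O(m)$ when $\mathcal G$ is the identity. By A5, it is $o(m)$ when $\mathcal G$ averages over one of the shell shapes, or over a ball of fixed radius.

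#### 2. Entropy

Let $\mathcal G_i$ average over the shape of $T_i$. On $D_i$ we have $W_{i-2}=e^{s_{i-2}}$, so Jensen's inequality gives

$$
h_i\ge\langle\bar f_i,s_{i-2}\rangle-\ln\mathcal G_iW_{i-2}(x_i).
$$

If step $i-1$ is not tame, we use $h_i\ge0$ instead. In both cases,

$$
h_i\ge\langle f_i,s_{i-2}\rangle-1_{\{i-1\text{ tame}\}}\big(\mathcal G_iW_{i-2}(x_i)-1\big)_+.\tag{15}
$$

By A3, replacing $x_i$ by its shadow changes the last term by $o(1)$. Given $\mathcal F_{i-1}$, the function $W_{i-2}$ is known, and on the tame event the shadow has density at most $C1_{D_{i-1}}$. The expected sum of the last terms is therefore at most

$$
o(m)+C\,E\int_{U_m}\max_{i,j}|\mathcal G_i\mathcal M_j|=o(m).
$$

The equality uses Cauchy–Schwarz with $|U_m|\le Mm$, Doob's inequality at each point, and Eq. 14 for the at most $C$ shell shapes.

Set $\varphi_i=\sqrt{\omega_i}\,f_i$ and $\varphi=\sum_i\varphi_i$. For $j<i$, we have $\omega_j=\max(\omega_i,\omega_j)\ge\sqrt{\omega_i\omega_j}$. Eqs. 12, 13 and 15 then give

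$$
H\ge\tfrac12E\sum_{|i-j|\ge2}\langle\varphi_i,b_{\max(\omega_i,\omega_j)}\varphi_j\rangle-o(m).
$$

Each term with $|i-j|\le1$ is $o(1)$ by A5, so these terms may be added. After grouping the indices by the value of $\omega_i$, property A2 lets us replace every operator by $b$. Finally, A1 gives

$$
H\ge\tfrac12E\|b\varphi\|^2-o(m).\tag{16}
$$

#### 3. Explored volume

Write $s=s_m$, $\mathcal M=\mathcal M_m$ and $\bar s=b\sum_i\omega_if_i$. By Eq. 13, boundedness and A2, we have $\|s-\bar s\|^2=o(m)$. Both $\|s\|^2$ and $\|\bar s\|^2$ are $O(m)$, and $\int s=\int\bar s$. Since the cores lie inside the balls,

$$
V\ge\int(1-W_me^{-s})\ge\int(1-e^{-s})-\int\mathcal M+\langle\mathcal M,1-e^{-s}\rangle.
$$

The middle term has mean zero. In the other two, $s$ may be replaced by $\bar s$ with mean error $o(m)$. For the first term, this follows from $\int s=\int\bar s$ and the fact that the derivative of $x-1+e^{-x}$ lies in $[0,x]$.

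Put $k=1-e^{-\bar s}$, and let $\mathcal G$ average over balls of radius $\eta$. Then

$$
\langle\mathcal M,k\rangle=\langle\mathcal G\mathcal M,k\rangle+\langle\mathcal M,k-\mathcal Gk\rangle.
$$

As $1-e^{-x}$ is a contraction on $[0,\infty)$, A4 gives $\|k-\mathcal Gk\|^2\le C\eta^2m$. Eq. 14 then gives $E|\langle\mathcal M,k\rangle|\le o(m)+C\eta m$. Since $\eta$ is arbitrary,

$$
EV\ge E\int(1-e^{-\bar s})-o(m).\tag{17}
$$

#### 4. Total cost

At a point where $X=b\varphi>0$, define $\theta_i=\sqrt{\omega_i}\,bf_i/X$ and $\rho_i=X\sqrt{\omega_i}$. Then $\sum\theta_i=1$ and $\bar s=\sum\theta_i\rho_i$. By concavity,

$$
\frac{X^2}2+1-e^{-\bar s}\ge\sum_i\theta_i\Big[\frac{X^2}2+1-e^{-\rho_i}\Big]=\sum_i\Big[\frac{\rho_i}2+\omega_i\chi(\rho_i)\Big]bf_i\ge\sum_ic(\omega_i)\,bf_i.
$$

So nothing is gained by mixing different step lengths in one region. Integrating and using Eqs. 16 and 17,

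$$
-\ln Z\ge\sum_ic(\omega_i)\,Q(i\text{ active})-o(m).
$$

The function $c$ is 1-Lipschitz, so $c(\omega_i)\ge c(v_{i+1})-4\kappa M$. The two end steps lose at most $2M$, and the other inactive steps at most $2M(M+1)m/\ln L$. Taking $\kappa$ small, $L$ large and then $d$ large proves Eq. 11.

Insert Eq. 11, with $2M$ in place of $M$, into Eq. 10. For large $d$ and all $n$,

$$
n!\,p_n\le e^{4M}\Big[\frac1M+\frac{e^\delta\Lambda}{1-\lambda}+16CM^{-1/16}\Big]^n,
$$

where $C$ is the absolute constant of Eq. 10. The bracket tends to $\Lambda$ as $M\to\infty$ and $\delta\to0$. With Eq. 6, this proves the upper bound in Eq. 4.

### B. Lower Bound

#### 1. A globule made of blocks

Fix $\rho,\delta>0$ and set

$$
k=d^2,\quad R=1+d^{-2},\quad w=R^d,\quad\Omega=[0,\tfrac1{10}]\times[0,d]^{d-1},\quad\theta=kw/|\Omega|.
$$

Let $J$ be an odd integer within 2 of $\rho/\theta$, and let $N=Jk=(\rho+o(1))|\Omega|$. A *block* is a sequence $y_1,\dots,y_k$ with unit steps. Its reference measure $\nu=dy_1\,du_1\cdots du_{k-1}$ is invariant under reversal.

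Call $J$ blocks in $\Omega$ *good* if two conditions hold:

- Any two points that are not consecutive in one block are at distance at least $R$.
- The unit balls about the $N$ points cover a volume at most $N(\chi(\rho)+\delta)$.

We show that, for large $d$,

$$
\nu^J(\text{good})\ge e^{-N(\rho/2+\delta)}.\tag{18}
$$

We insert the blocks one at a time. Let $F_j$ be $\Omega$ minus the balls of radius $R$ about the points of the first $j$ blocks. Its irregularity is measured by

$$
\Phi_j=\|b\,\mathsf e_j\|^2/|\Omega|,\qquad\mathsf e_j=1_{F_j}-a_j1_\Omega,\qquad a_j=(1-\theta)^j.
$$

We stop if $\Phi_j$ exceeds a threshold $\zeta$. The estimates below are uniform for $\zeta$ less than a small constant.

Each coordinate of a random unit step is of order $d^{-1/2}$, so $\|b1_\Omega-1_\Omega\|_1=o(|\Omega|)$. Write $F=F_j$, $a=a_j$, $q=\sigma1_F$ and $\varepsilon=\sqrt{\Phi_j}+o(1)$. Using A2,

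$$
\|q-a1_\Omega\|\le\varepsilon|\Omega|^{1/2},\quad|F|=(a+O(\varepsilon))|\Omega|,\quad\mathcal N:=\int_Fq=(a^2+O(\varepsilon))|\Omega|.
$$

The density $\varpi=q1_F/\mathcal N$ is thus at most $C/|\Omega|$, and

$$
\big\|\,|\Omega|\,b_w\varpi-1_\Omega\big\|\le C\varepsilon|\Omega|^{1/2}.\tag{19}
$$

Draw $y_1$ from $\varpi$, and each $y_{i+1}$ uniformly from the part of the unit sphere about $y_i$ that lies in $F$. This chain is reversible with stationary density $\varpi$. Its density relative to $\nu$ is $1/[\mathcal N\prod_{i=2}^{k-1}q(y_i)]$.

Let $\gamma$ be the exponentially small bound of A5. The probability that some $q(y_i)<\sqrt\gamma$ is at most $Ck\sqrt\gamma$. Apart from this event, a first pair of nonconsecutive points closer than $R$ appears with probability at most $k^2\sqrt\gamma$. We condition on the absence of such a pair and insert the block. Each of its points then has density at most $(1+o(1))\varpi$.

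Let $\Delta=1_{F_j}-1_{F_{j+1}}$, and let $E_j$ be expectation given the earlier blocks. The functions $E_j\Delta$ and $kw1_Fb_w\varpi$ are both $O(\theta)$. They differ by $o(k)$ in $L^1$, since the overlaps within the block total at most $k^2\gamma$. By Eq. 19,

$$
\|E_j\Delta-\theta1_F\|\le C\theta\varepsilon|\Omega|^{1/2}.
$$

Also $\|b\Delta\|^2\le k^2\gamma=o(\theta|\Omega|)$ by A5. Since $\mathsf e_{j+1}=(1-\theta)\mathsf e_j-(\Delta-\theta1_F)$, we obtain

$$
E_j\Phi_{j+1}\le(1+C\theta)\Phi_j+o(\theta).
$$

Now $\Phi_0=0$ and $J\theta\le C$, so the stopped value of $\Phi$ has mean $o(1)$. Let $\zeta\to0$ slowly enough. Then, with probability $1-o(1)$, we never stop and $|F_J|=(e^{-\rho}+o(1))|\Omega|$. The expected volume covered outside $\Omega$ is $o(N)$. The blocks are therefore good with probability $1-o(1)$.

Let $Y\ge0$ be the sum of $-\ln q(y_i)$ over all inserted points. By Jensen's inequality,

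$$
\int\varpi\ln(1/q)\le\ln(|F|/\mathcal N)=j\theta+o(1),
$$

so $EY\le N(\rho/2+o(1))$. By Markov's inequality, the blocks are good and $Y\le N(\rho+\delta)/2$ with probability bounded away from zero. Their joint density relative to $\nu^J$ is at most $e^Y$, because the large factor $\mathcal N$ absorbs the conditioning. This proves Eq. 18.

#### 2. Concatenation

Let $\mathcal C=\{x:x\cdot e_1>|x|/\sqrt2\}$. An $m$-step chain is a *diamond* if $x_i-x_1\in\mathcal C$ for $i>1$ and $x_{m+1}-x_i\in\mathcal C$ for $i\le m$.

A concatenation of admissible diamonds is admissible. Indeed, all later points $y$ lie in $x_{m+1}+\mathcal C$. Two vectors of $\mathcal C$ have positive scalar product, so $|y-x_i|>|x_{m+1}-x_i|\ge r_i$.

Appendix B joins the blocks of Eq. 18 and obtains the following statement.

**(D)** *Given $\rho,\delta>0$, for each large $d$ there are $m$ and $\eta>0$ such that, whenever $1\ge r_1\ge\dots\ge r_m\ge1-\eta$, the chain is an admissible diamond with $V\le m(\chi(\rho)+\delta)$ with probability at least $e^{-m(\rho/2+\delta)}$.*

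Choose $M$, $\delta$ and a finite set of values of $\rho$ so that the integral over $[1/M,M]$ of

$$
\psi(v)=\max_\rho\ e^{-\rho/2-v\chi(\rho)-\delta(1+v)}
$$

is as close to $\Lambda$ as desired. Fix $d$ large enough for (D) to hold for each of these $\rho$.

Partition $[1/M,M]$ into short intervals $\mathcal I_l$ with right ends $z_l$. Put $\Lambda_l=|\mathcal I_l|\psi(z_l)$ and $\Lambda'=\sum_l\Lambda_l$. By scaling (D), diamonds whose volumes $v_i$ lie in $\mathcal I_l$ contribute a weight of at least $\psi(z_l)$ per step.

Assign $n_l$ steps to $\mathcal I_l$, where $n_l$ is $n\Lambda_l/\Lambda'$ rounded down to a multiple of the diamond length. The remaining steps, bounded in number, are taken as one-step diamonds with $v_i<1/M$. Since $V$ is subadditive, Eq. 6 gives

$$
S_d(n-1)\ge c_0\prod_l\frac{\Lambda_l^{\,n_l}}{n_l!},
$$

with $c_0>0$ independent of $n$. By Stirling's formula, $\liminf_n[n!\,S_d(n-1)]^{1/n}\ge\Lambda'$. Refining the partition proves the lower bound in Eq. 4 and completes result (iii).

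## V. Conclusion

Eq. 1 is exact for $d=1$, for $t=0$, and in the limit $d\to\infty$ at fixed $t$. It fails in the plane and in every sufficiently high dimensionality. The factorial decay holds uniformly in $d$, but for large $d$ it carries an exponential factor whose base approaches $\Lambda>1$. The random link formula corresponds to the cost $v$ per step, whereas in Euclidean space the long steps lower their cost to $c(v)$ by collapsing.

We have not obtained a closed form for $S_d(t)$, nor explicit values of $d_0$ and $t_0$. Eq. 1 may still be a good approximation for short transients. Its exactness for $3\le d<d_0$ remains undecided, as does the existence of $\lim_t[t!\,S_d(t)]^{1/t}$ at fixed $d\ge2$.

## Appendix A: Averages over Balls

The following hold for large $d$, with $w,w'$ in a fixed compact subset of $(0,\infty)$.

**A1.** $\langle f,b_wf\rangle\ge\|b_wf\|^2-2\cdot3^{-d/8}\|f\|^2$.

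**A2.** The operators $b_w-b$ and $\sigma-b$ have norm $O(1/d)$ on $L^2$.

**A3.** Translating a ball of volume $w$ by $O(1/d)$ changes its indicator by $O(d^{-1/2})$ in $L^1$.

**A4.** The mean of $\|bf(\cdot+y)-bf\|^2$ over $|y|<\eta$ is at most $C\eta^2\|f\|^2$.

**A5.** These quantities are exponentially small in $d$:

- $\|\mathcal G1_B\|^2$, where $B$ is a ball of volume $w$, and $\mathcal G$ is $b_{w'}$ or the average over a ball of fixed radius $\eta$;
- the overlap of two balls of radius $R=1+d^{-2}$ whose centers are at least 1 apart;
- the fraction of the unit sphere about one of these centers that the other ball covers.

To prove them, let $p(x)\propto(1-x^2)^{(d-1)/2}$ be the density of one coordinate of a uniform point of the unit ball, so that $p(0)=O(\sqrt d)$. The Fourier multiplier of $b_w$ is $\hat p(w^{1/d}|\xi|)$, where

$$
\hat p(s)=\Gamma(\tfrac d2+1)\,(2/s)^{d/2}J_{d/2}(s).
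$$

The Bessel function is positive on $(0,d/2]$ and bounded by one in modulus. Hence $\hat p\ge-O(\sqrt d\,(2/e)^{d/2})\ge-3^{-d/8}$, which gives A1.

Integration by parts gives $|s\hat p'(s)|\le\|(xp)'\|_1\le2$ and $|s\hat p(s)|\le2p(0)$. The first bound gives A2, since the multiplier of $\sigma$ is $\hat p+s\hat p'/d$. The second gives A4, since the mean of $|e^{i\xi\cdot y}-1|^2$ is at most $\eta^2|\xi|^2/d$.

A translation by $y$ changes the indicator of the unit ball by at most $2p(0)|y|$ in $L^1$, which gives A3.

For A5, center $B$ at the origin. Then $\|\mathcal G1_B\|^2=|B|\,P(z+z'+z''\in B)$, with $z$ uniform in $B$ and $z',z''$ drawn independently from the kernel of $\mathcal G$. The squared length of this sum concentrates exponentially near $3$ or $1+2\eta^2$. Finally, the overlap lies in a ball of radius $\sqrt{R^2-1/4}<0.9$, and the covered cap has angular radius at most $60^\circ+o(1)$.

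## Appendix B: From Blocks to a Diamond

We deduce (D) from Eq. 18. The direction $e_1$ is called vertical.

*Fixing the ends.* Divide $\Omega$ into $e^{O(d\ln d)}$ cells of diameter at most $d^{-4}$. Since $Jd\ln d=o(N)$, there is a compact set $\mathcal E$ of good configurations, with each of the $2J$ block ends in a prescribed cell, such that $\nu^J(\mathcal E)\ge e^{-N(\rho/2+2\delta)}$.

*Stacking.* Take $L$ elements of $\mathcal E$, and translate the $l$th by $1.92\,l\,e_1$. Between layers $l$ and $l+1$, join corresponding blocks at their last points if $l$ is odd, and at their first points if $l$ is even.

Each link consists of two unit steps. If $y$ is its lower end, we require its middle point $z$ to be within $d^{-3}$ of $y+0.96e_1+0.28e_2$. The two-step density between the ends is $e^{-O(d)}$. Given the ends, $z$ is uniform on a $(d-2)$-sphere passing within $O(d^{-4})$ of the target. Each link therefore has weight at least $e^{-O(d\ln d)}$.

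Two middle points in the same gap are at distance at least $R-2d^{-3}>1$. Let $y$ be either end of a link, and let $x$ be another point of the layer of $y$, with $\ell=|x-y|\ge1$. The horizontal part of $z-y$ has length at most $0.3$, and the layer has thickness $0.1$. So

$$
|z-x|^2\ge1+\ell^2-0.6\,\ell-0.2>1.\tag{20}
$$

All other new pairs are more than 1 apart vertically. We thus have $J$ strands crossing the stack.

*Connecting the strands.* Choose a point $o$ far below the top layer. We require that the rays from $o$ through the $J$ free ends of that layer be within angle $0.01$ of $e_1$, and that the distances $R_j$ from $o$ to these ends differ by less than $1/2$.

Prolong each strand by unit steps along its ray. The new points clear the layer, by the computation in Eq. 20. After $n$ and $n'$ steps, points on two rays at angle $\vartheta$ have squared distance

$$
(R_j-R_l+n-n')^2+4(R_j+n)(R_l+n')\sin^2(\vartheta/2).
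$$

This is at least its value at $n=n'=0$, hence at least $R^2$.

Since $d\ge3$, rays 1 and 2, rays 3 and 4, and so on, can be cut and joined above $o$ by polygonal arcs with obtuse corners. The resulting curves can be taken disjoint from each other and from ray $J$. After a large dilation about $o$, the arcs lie far above the stack, and each side is far from every nonadjacent side or ray. Follow each side by an almost straight zigzag of unit steps.

Do the same below the stack, pairing strands 2 and 3, strands 4 and 5, and so on. As $J$ is odd, this produces a single chain. Prolong its two end rays until it is a diamond. The number of steps required does not depend on $L$, because the width of the stack does not.

The added pieces are constrained only by strict inequalities. Each connection contains two nonparallel consecutive steps, so its endpoint has a positive density. Their total weight is therefore bounded below near any position of the $2J$ free ends. By compactness, finitely many such constructions suffice. After lengthening the last ray, they all have the same number of steps, and a weight bounded below independently of $L$.

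*Counting.* The path measure factorizes into the block measures $\nu$ and the weights of the links and connections. The starting point lies in a region bounded independently of $L$, so fixing it costs only a constant factor. We obtain diamonds with $m=L(N+J)+O_d(1)$ unit steps, whose nonconsecutive points are more than 1 apart. Their probability is at least

$$
c_1\,\nu^J(\mathcal E)^L\,e^{-O(LJd\ln d)},
$$

with $c_1>0$ independent of $L$, and $V\le LN(\chi(\rho)+\delta)+LJ+O_d(1)$.

For large $d$ and then large $L$, the probability exceeds $2e^{-m(\rho/2+3\delta)}$, and $V<m(\chi(\rho)+3\delta)$. All these conditions on the chain are open in the step lengths. For small $\eta$, they persist for all lengths in $[1-\eta,1]$ on a set of directions carrying at least half of this probability. Renaming $3\delta$ as $\delta$ gives (D).
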